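# Degeneration-maximal representations and their moduli, by way of ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field. Derksen, Huisgen-Zimmermann and Weyman described the $\Lambda$-modules without proper top-stable degenerations and proved that, for fixed top and dimension vector, they have a projective fine moduli space. We give a short proof of both results, in any characteristic. It rests on a formula which recovers the normal form of such a module from the ranks with which the elements of $\Lambda$ act on it. Apart from Borel's fixed point theorem, the argument is linear algebra.

## 1. Introduction and preliminaries

Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field $K$, with radical $J$. Choose orthogonal primitive idempotents $e_1,\dots,e_n$ such that the $S_i=\Lambda e_i/Je_i$ represent the simple modules without repetition; $\Lambda$ need not be basic. Fix a dimension vector $\mathbf d$ and a semisimple module $T=\bigoplus_i S_i^{t_i}$. A module $M$ with dimension vector $\mathbf d$ and top $M/JM\cong T$ will be called *maximal* if every degeneration of $M$ with top $T$ is isomorphic to $M$.

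We reprove the following two theorems of Derksen, Huisgen-Zimmermann and Weyman [3].

**Theorem A. Structural characterization.** *A module with dimension vector $\mathbf d$ and top $T$ is maximal precisely when it is isomorphic to $\bigoplus_{i=1}^n\bigoplus_{j=1}^{t_i}\Lambda e_i/C_{ij}$ for left ideals $C_{ij}\subseteq Je_i$ such that*

(a) *$C_{i1}\subseteq C_{i2}\subseteq\dots\subseteq C_{it_i}$ for all $i$;*

(b) *$C_{ij}\,Je_k\subseteq C_{kl}$ for all index pairs $(i,j)$ and $(k,l)$.*

Condition (b) says that every homomorphism $\Lambda e_i\to Je_k$ carries $C_{ij}$ into $C_{kl}$, since these homomorphisms are the right multiplications by elements of $e_iJe_k$.

**Theorem B. Classification.** *There is a projective variety $\mathfrak{ModuliMax}^T_{\mathbf d}$ which is a fine moduli space for the isomorphism classes of maximal modules. For any module $M$ with dimension vector $\mathbf d$, the points representing degenerations of $M$ form a closed subvariety, and this subvariety is a fine moduli space for the maximal members among the top-$T$ degenerations of $M$.*

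For squarefree $T$, these results go back to Huisgen-Zimmermann [4], [5]. In that case the normal form of a maximal module is simply the kernel of any projective cover. When $T$ has repeated summands, this kernel moves in a product of flag varieties, and the difficulty is to show that the normal form depends algebraically on the module.

The only earlier proof for general $T$ that we know of is the one in [3]; see also the survey [6]. There Theorem A is derived from a separate study of unipotent and torus orbits. For Theorem B, the authors reduce to homogeneous tops, prove a covering lemma for special Schubert charts, and inductively factor the normal form map on each chart. This yields a geometric quotient. They then pass to a coarse and finally a fine moduli space by means of criteria from [4] and [8].

Our route starts from the observation that, for $M$ as in Theorem A,
$$C_{ij}=\{a\in\Lambda e_i\mid \dim aM<j\}.$$
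This formula shows that normal forms are unique. It shows that they are maximal, because ranks cannot increase under degeneration. It also exhibits the $C_{ij}$, locally in any family, as kernels of surjective matrices of regular functions. The universal property can therefore be verified directly, and the geometric quotient becomes a consequence.

No result of [3]–[6] is assumed, but several ideas are borrowed. The choice of moduli space, as the fixed locus of a Borel subgroup, is that of [3, Definition 4.2]. The nested subspaces in our Section 5 are a coordinate-free version of the totally ordered path bases of [3, Section 6]. Observation 2.1 parallels Pardue's description of Borel-fixed submodules over polynomial rings [9, Proposition 6]. Rank inequalities are a classical test for degeneration; compare [10].

Section 2 treats structure and Section 3 states the classification. After two examples in Section 4, we prove the classification theorem in Section 5. For Theorems A and B one needs only 2.1–2.3, Parts A and B of Section 5, and Corollary 3.2. The other arguments supply the supplementary assertions of [3, Theorems 3.5 and 4.4], so that these theorems and [3, Corollary 4.5] are recovered in full.

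*Notation, conventions, and supporting facts.*

Modules are finite dimensional left modules, and dimensions are taken over $K$. We write $d$ for the dimension of the modules with dimension vector $\mathbf d$. Varieties are reduced but may be reducible.

**Families.** We use the definitions of [3]. Following King [7], a *family* $(M_y)_{y\in Y}$ over a variety $Y$ is a vector bundle on which $\Lambda$ acts by bundle endomorphisms. Two families over $Y$ are *equivalent* if their fibres over each point are isomorphic modules. A variety $X$, equipped with a family of modules from a given class, is a *fine moduli space* for that class if every family from the class, over any $Y$, is equivalent to the pullback of the given one along a unique morphism $Y\to X$.

**Degenerations.** We write $M\le_{\deg}N$ if $N$ lies in the closure of the orbit of $M$ in the affine variety of $d$-dimensional modules. Orbits are locally closed, so this is a partial order on isomorphism classes. We need two facts.

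(D1) If $M\le_{\deg}N$, then $\dim aN\le\dim aM$ for all $a\in\Lambda$.

(D2) For any module $M$ and any family $(M_y)_{y\in Y}$, the set $\{y\mid M\le_{\deg}M_y\}$ is closed.

The first holds because upper bounds on ranks are closed conditions. For the second, trivialize the bundle locally. This gives a morphism to the module variety, and the set in question is the preimage of an orbit closure.

**Modules with top $T$.** Write the projective cover of $T$ as
$$P=\bigoplus_{i=1}^n\bigoplus_{j=1}^{t_i}\Lambda z_{ij},$$
where $z_{ij}$ is the generator $e_i$ of a copy of $\Lambda e_i$. As in [1], let $\mathfrak{Grass}^T_{\mathbf d}$ be the set of submodules $C\subseteq JP$ such that $P/C$ has dimension vector $\mathbf d$. It is closed in the Grassmannian of subspaces of codimension $d$ in $P$, and hence projective. The quotient bundle of the Grassmannian restricts to the *tautological family* $(P/C)_C$.

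The group $G=\operatorname{Aut}_\Lambda(P)$ acts on $\mathfrak{Grass}^T_{\mathbf d}$. By uniqueness of projective covers, its orbits correspond bijectively to the isomorphism classes of modules with top $T$ and dimension vector $\mathbf d$.

**Subgroups of $G$.** The surjection $\operatorname{End}_\Lambda(P)\to\operatorname{End}_\Lambda(T)\cong\prod_i M_{t_i}(K)$ has the nilpotent kernel $\operatorname{Hom}_\Lambda(P,JP)$. Thus $G=U\rtimes\operatorname{Aut}_\Lambda(T)$, where $U=1+\operatorname{Hom}_\Lambda(P,JP)$, and where $\operatorname{Aut}_\Lambda(T)=\prod_i\operatorname{GL}(V_i)$ acts on $P$ through the spaces $V_i=\bigoplus_jKz_{ij}$.

Let $E^i_{jl}$ be the endomorphism of $P$ which sends $z_{ij}$ to $z_{il}$ and kills the other generators. Put
$$\mathfrak b=\operatorname{Hom}_\Lambda(P,JP)\oplus\bigoplus_{i,\ j\le l}KE^i_{jl}.$$
This algebra is the preimage of a product of triangular matrix algebras. Its unit group $B$ is solvable, and is open and dense in $\mathfrak b$, hence connected. The quotient $G/B$ is a product of full flag varieties.

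We use *Borel's fixed point theorem* [2, Theorem 10.4]: a connected solvable linear algebraic group acting morphically on a nonempty projective variety has a fixed point.

## 2. The structure of maximal modules

Call a point $C\in\mathfrak{Grass}^T_{\mathbf d}$ *standard* if $C=\bigoplus_{i,j}C_{ij}z_{ij}$ for left ideals $C_{ij}\subseteq Je_i$ satisfying conditions (a) and (b) of Theorem A.

**Observation 2.1.** *The standard points are exactly the fixed points of $B$.*

*Proof.* Since $B$ spans $\mathfrak b$, a point $C$ is fixed by $B$ if and only if $\mathfrak bC\subseteq C$. Stability under the projections $E^i_{jj}$ means that $C$ has the form $\bigoplus C_{ij}z_{ij}$. For such a point, stability under the $E^i_{jl}$ with $j<l$ is condition (a), and stability under $\operatorname{Hom}_\Lambda(P,JP)$ is condition (b). ∎

**Lemma 2.2. Rank formula.** *If $C$ is standard and $M\cong P/C$, then*
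$$C_{ij}=\{a\in\Lambda e_i\mid\dim aM<j\}\qquad\text{for all }i,j.$$

*Proof.* Let $x_{kl}$ be the image of $z_{kl}$ in $M$, and let $a\in\Lambda e_i$. Since $e_iM=\sum_lKx_{il}+e_iJM$, we have
$$aM=\sum_l Kax_{il}+aJM.$$
If $a\in C_{ij}$, then $aJM=0$ by (b), and $ax_{il}=0$ for $l\ge j$ by (a). Hence $\dim aM<j$.

If $a\notin C_{ij}$, then $ax_{i1},\dots,ax_{ij}$ are all nonzero by (a). They lie in different direct summands of $M$, so $\dim aM\ge j$. ∎

We now obtain Theorem A, together with uniqueness of the normal form.

**Theorem 2.3.** *The assignment $C\mapsto P/C$ is a bijection from the standard points to the isomorphism classes of maximal modules.*

*Proof.* By Borel's theorem and Observation 2.1, the closure of every $G$-orbit in $\mathfrak{Grass}^T_{\mathbf d}$ contains a standard point. Applying (D2) to the tautological family, we see that every module with top $T$ and dimension vector $\mathbf d$ degenerates to some $P/C$ with $C$ standard. In particular, every maximal module is of this form.

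Conversely, let $C$ be standard, and suppose $P/C\le_{\deg}N$, where $N$ has top $T$. Choose a standard $C'$ with $N\le_{\deg}P/C'$. The rank formula and (D1) give $C\subseteq C'$. The dimensions agree, so $C=C'$, and $N\cong P/C$ by antisymmetry of $\le_{\deg}$. Thus $P/C$ is maximal.

Injectivity is immediate from the rank formula. ∎

The rest of this section recovers the remaining parts of [3, Theorem 3.5]. It is not used for the classification.

**Remark 2.4.** Let $M=P/C$ with $C=\bigoplus C_{ij}z_{ij}\subseteq JP$. Every map $P\to JM$ lifts to $JP$. Hence (b) holds if and only if all maps $P\to JM$ vanish on $C$, that is, if and only if
$$\dim\operatorname{Hom}_\Lambda(P,JM)=\dim\operatorname{Hom}_\Lambda(M,JM).$$

Let $\mathcal T\subseteq G$ be the torus which rescales the $z_{ij}$. The *unipotent*, respectively *torus-type*, top-stable degenerations of $M$ are the modules represented by points of $\overline{U.D}$, respectively $\overline{\mathcal T.D}$, where $D$ ranges over the orbit of $M$. The curve in the next proof realizes the sum-and-intersection degeneration from [3, proof of Lemma 3.2].

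**Proposition 2.5.** *A module $M$ with top $T$ and dimension vector $\mathbf d$ is maximal if and only if all its unipotent and torus-type top-stable degenerations are isomorphic to $M$.*

*Proof.* Only sufficiency needs an argument. Assume that the orbit $O\subseteq\mathfrak{Grass}^T_{\mathbf d}$ of $M$ contains $\overline{U.D}$ and $\overline{\mathcal T.D}$ for all $D\in O$. By Borel's theorem, $O$ contains a $U$-fixed point and a $\mathcal T$-fixed point. Since $U$ is normal in $G$, it fixes every point of $O$. As in Observation 2.1, the $\mathcal T$-fixed points of $O$ therefore have the form $C=\bigoplus C_{ij}z_{ij}$ and satisfy (b). Choose one which maximizes $\sum_{i,j}j\dim C_{ij}$. We show that it satisfies (a).

Otherwise $A=C_{ij}$ is not contained in $A'=C_{i,j+1}$ for some $i,j$. Put $z=z_{ij}$ and $z'=z_{i,j+1}$, and write $A=(A\cap A')\oplus F$ as vector spaces. For $s\in K$, let $D_s$ result from $C$ on replacing the summand $Fz$ by $F(sz+z')$. Since $F\cap A'=0$, the $D_s$ have constant dimension and define a morphism from $\mathbb A^1$ to the Grassmannian.

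For $s\neq0$, the space $D_s$ is the image of $C$ under the automorphism $z\mapsto sz+z'$, and it is the image of $D_1$ under $z\mapsto sz$; in both cases the other generators are fixed. Hence $D_0\in\overline{\mathcal T.D_1}\subseteq O$. But $D_0$ arises from $C$ by substituting $A\cap A'$ and $A+A'$ for $A$ and $A'$. This increases our sum by $\dim F>0$, a contradiction. So $C$ is standard, and Theorem 2.3 applies. ∎

**Proposition 2.6.** *If $C$ is standard, then $U$ acts trivially on $G.C$, and $G.C=\operatorname{Aut}_\Lambda(T).C$ is isomorphic to a product of partial flag varieties of the $V_i$. The $i$-th factor is determined by the multiplicities of the distinct terms of the chain $C_{i1}\subseteq\dots\subseteq C_{it_i}$.*

*Proof.* The normal subgroup $U$ fixes $C$, hence all of $G.C$. Call $(i,j)$ a *jump* if $j=1$ or $C_{i,j-1}\ne C_{ij}$, and for each jump put $V_{ij}=\bigoplus_{l\ge j}Kz_{il}$. Condition (a) gives
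$$C=\sum_{\text{jumps}}C_{ij}V_{ij}\qquad\text{and}\qquad V_{ij}=\{v\in V_i\mid C_{ij}v\subseteq C\}.$$
Both equations persist when $C$ and the $V_{ij}$ are moved by an element of $\prod_i\operatorname{GL}(V_i)$, the ideals $C_{ij}$ being kept fixed. They thus define mutually inverse maps between $G.C$ and the variety of tuples of flags $(F_{ij})$ of the same type as $(V_{ij})$.

One map takes the image of $\bigoplus C_{ij}\otimes_K F_{ij}\to P$. The other takes, at a point $D$, the kernels of the maps $V_i\to\operatorname{Hom}_K(C_{ij},P/D)$. These are homomorphisms of vector bundles, of constant rank by homogeneity. Their images and kernels are therefore subbundles, and both maps are morphisms. ∎

## 3. Classification

Let $\mathfrak{ModuliMax}^T_{\mathbf d}$ be the set of standard points. As the fixed locus of $B$, it is closed in $\mathfrak{Grass}^T_{\mathbf d}$, and hence projective. It is the variety of the same name in [3], once the generators $z_{i1},\dots,z_{it_i}$ are numbered in reverse. Further, put
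$$\mathfrak{Max}^T_{\mathbf d}=\{C\in\mathfrak{Grass}^T_{\mathbf d}\mid P/C\text{ is maximal}\}.$$
By Theorem 2.3, each $G$-orbit in this set contains exactly one standard point. Sending the orbit to that point defines a map
$$\pi:\mathfrak{Max}^T_{\mathbf d}\longrightarrow\mathfrak{ModuliMax}^T_{\mathbf d}.$$

**Theorem 3.1.** (1) *The variety $\mathfrak{ModuliMax}^T_{\mathbf d}$, with the tautological family, is a fine moduli space for the maximal modules.*

(2) *The set $\mathfrak{Max}^T_{\mathbf d}$ is closed in $\mathfrak{Grass}^T_{\mathbf d}$, and $G$ acts on it through $\operatorname{Aut}_\Lambda(T)$. The map $\pi$ is a geometric quotient for this action. That is, $\pi$ is an open surjective morphism whose fibres are the orbits, and it identifies the regular functions on any open set $O$ with the invariant regular functions on $\pi^{-1}(O)$.*

The proof is given in Section 5. The following consequence completes Theorem B.

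**Corollary 3.2.** *For any module $M$ with dimension vector $\mathbf d$, the set*
$$Z_M=\{C\in\mathfrak{ModuliMax}^T_{\mathbf d}\mid M\le_{\deg}P/C\}$$
*is a projective variety and a fine moduli space for the maximal members among the top-$T$ degenerations of $M$.*

*Proof.* The set is closed by (D2). By transitivity of $\le_{\deg}$, the modules in question are exactly the maximal modules to which $M$ degenerates. A family of maximal modules consists of such degenerations if and only if its classifying morphism takes values in $Z_M$. ∎

## 4. Examples

Let $\Lambda$ be the Kronecker algebra, with arrows $\alpha,\beta:1\to2$, and let $T=S_1^2$. Condition (b) is automatic here, since $e_1Je_1=0$.

**Example 4.1.** For $\mathbf d=(2,1)$, a standard point consists of a line $C_{11}$ in $C_{12}=Je_1=K\alpha\oplus K\beta$. The moduli space is therefore $\mathbb P^1$.

Let $M$ be maximal, and let $x_1,x_2$ be any basis of $e_1M$ with, say, $\alpha x_1\neq0$. The sum $\Lambda x_1+\Lambda x_2$ is usually not direct. Nevertheless, the normal form can be read off from this basis: if $\beta x_1=\lambda\alpha x_1$, then $C_{11}=K(\beta-\lambda\alpha)$. In a family, $\lambda$ is a regular function wherever $\alpha x_1\ne0$. Lemma 5.1 extends this recipe to all maximal modules.

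**Example 4.2.** For $\mathbf d=(2,2)$, consider the module $M=\Lambda e_1/\Lambda\alpha\oplus\Lambda e_1/\Lambda\beta$ of [3, Example 2.8]. Here
$$\{a\in\Lambda e_1\mid\dim aM<2\}=K\alpha\cup K\beta$$
is not a subspace. The rank formula thus shows that $M$ has a proper top-stable degeneration.

## 5. Proof of Theorem 3.1. Construction of the classifying morphism

### Part A. Reading off the normal form

A *frame* of a module $M$ consists of chains of vector spaces
$$\Lambda e_i\supseteq W_{i1}\supseteq W_{i2}\supseteq\dots\supseteq W_{it_i}\qquad(1\le i\le n)$$
and elements $x_{ij}\in M$, such that the map
$$\Phi:\bigoplus_{i,j}W_{ij}\longrightarrow M,\qquad (w_{ij})\longmapsto\sum_{i,j}w_{ij}x_{ij},$$
defined on the external direct sum, is bijective. We do not require the sum of the submodules $\Lambda x_{ij}$ to be direct. A frame determines linear maps
$$p_{ij}:\Lambda e_i\longrightarrow W_{ij},\qquad p_{ij}(a)=\text{the }(i,j)\text{-component of }\Phi^{-1}(ax_{ij}).$$

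**Lemma 5.1.** *Let $M\cong P/C$ with $C$ standard. For every frame of $M$, the map $p_{ij}$ is surjective with kernel $C_{ij}$.*

*Proof.* Because the $W_{ij}$ are nested and $\Phi$ is injective,
$$0\neq w\in W_{ij}\quad\Longrightarrow\quad wx_{i1},\dots,wx_{ij}\text{ are linearly independent}.\tag{1}$$
So $W_{ij}\cap C_{ij}=0$ by the rank formula. Since $\sum\dim W_{ij}=\dim M=\sum\dim\Lambda e_i/C_{ij}$, it follows that
$$\Lambda e_i=C_{ij}\oplus W_{ij}\qquad\text{for all }i,j.\tag{2}$$

Next we show, by induction on $j$, that
$$aM\subseteq\sum_{l<j}W_{il}\,x_{il}\qquad\text{for all }a\in C_{ij}.\tag{3}$$
For $j=1$, the rank formula gives $aM=0$. For $j>1$, use (2) to write $a=c+w$ with $c\in C_{i,j-1}$ and $w\in W_{i,j-1}$. The induction hypothesis takes care of $cM$. Moreover $w=a-c\in C_{ij}$, so $\dim wM\le j-1$. If $w\neq0$, then (1) shows that $wx_{i1},\dots,wx_{i,j-1}$ form a basis of $wM$. These vectors lie in the right-hand side of (3), which completes the induction.

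By (3), the map $p_{ij}$ vanishes on $C_{ij}$. By its definition, it is the identity on $W_{ij}$. In view of (2), the lemma follows. ∎

### Part B. The universal property

Let $(M_y)_{y\in Y}$ be a family of maximal modules. By Theorem 2.3, each $y$ determines a unique standard point $C(y)$ with $M_y\cong P/C(y)$. A morphism $Y\to\mathfrak{ModuliMax}^T_{\mathbf d}$ pulls the tautological family back to one equivalent to $(M_y)$ precisely when it is the map $y\mapsto C(y)$. So we only have to show that this map is a morphism near any given point $y_0$.

Choose a basis of each $\Lambda e_i$ which contains bases of all terms of the chain $C_{i1}(y_0)\subseteq\dots\subseteq C_{it_i}(y_0)$. Let $W_{ij}$ be the span of the basis vectors outside $C_{ij}(y_0)$. These spaces, together with the images of the $z_{ij}$ under an isomorphism $P/C(y_0)\to M_{y_0}$, form a frame of $M_{y_0}$.

Trivialize the bundle near $y_0$, and extend these images to constant sections $x_{ij}(y)$. The matrix of
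$$\Phi_y:\bigoplus W_{ij}\longrightarrow M_y,\qquad(w_{ij})\longmapsto\sum w_{ij}\,x_{ij}(y),$$
has regular functions of $y$ as entries and is invertible at $y_0$. On the open neighbourhood of $y_0$ where $\det\Phi_y\ne0$, we thus have a frame of every $M_y$, with the same spaces $W_{ij}$. By Cramer's rule, the associated maps $p_{ij}(y)$ depend regularly on $y$. By Lemma 5.1, the linear map
$$\bigoplus_{i,j}p_{ij}(y):\ P\longrightarrow\bigoplus_{i,j}W_{ij}$$
is surjective with kernel $C(y)$.

The kernel of a surjective matrix of regular functions defines a morphism to the Grassmannian. This morphism takes values in the closed subvariety $\mathfrak{ModuliMax}^T_{\mathbf d}$, which proves assertion (1) of Theorem 3.1. ∎

### Part C. The geometric quotient

What remains is formal. The arguments for closedness, openness and invariant functions are those of [3, Observation 4.1 and Proposition 6.7]. Abbreviate $X=\mathfrak{ModuliMax}^T_{\mathbf d}$.

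The set $\mathfrak{Max}^T_{\mathbf d}=G.X$ is the projection of the closed set
$$\{(gB,C)\mid g^{-1}C\in X\}\subseteq G/B\times\mathfrak{Grass}^T_{\mathbf d}.$$
It is closed because $G/B$ is projective. The normal subgroup $U\subseteq B$ fixes $X$ pointwise, and hence also $G.X$.

The map $\pi$ classifies the tautological family over $\mathfrak{Max}^T_{\mathbf d}$, so it is a morphism by Part B. It restricts to the identity on $X$, and its fibres are the $G$-orbits. If $O'\subseteq\mathfrak{Max}^T_{\mathbf d}$ is open, then
$$\pi(O')=X\cap\bigcup_{g\in G}gO'$$
is open in $X$.

Finally, let $O\subseteq X$ be open. Every invariant regular function $f$ on $\pi^{-1}(O)$ satisfies $f=(f|_O)\circ\pi$. Hence restriction to $O$ is inverse to pullback along $\pi$. This proves assertion (2). ∎
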